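\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cM}{\mathcal M}
\newcommand{\tmix}{t_{\textsc{mix}}}
\newcommand{\trel}{t_{\textsc{rel}}}
\newcommand{\tv}{{\textsc{tv}}}
\newcommand{\Rad}{\mathrm{Rad}}
\renewcommand{\epsilon}{\varepsilon}

\title{A short proof of rapid phase ordering\\ for Ising dynamics on $\mathbb Z^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
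\vspace{-1.5cm}

\begin{abstract}
Gheissari and Sly (2026) proved that there is a single $p_0<1$ such that, at every $\beta>\beta_c$, two-dimensional Ising Glauber dynamics started from i.i.d.\ spins with plus density $p>p_0$ converges rapidly to the plus phase. We give a short proof of their theorem, including the uniformity of its constants as $\beta\to\infty$.

The main observation is that an equilibrium configuration with a few spins overwritten is a warm start. This reduces the spacetime multiscale coupling to one recursive inequality. The remaining ingredient, a uniform-in-$\beta$ quasi-polynomial mixing bound with plus boundary conditions, is proved from classical correlation inequalities and the exact correlation length. We use no Ornstein--Zernike theory, no cluster expansion, and no earlier bound on an Ising mixing time.
\end{abstract}

\section{Introduction}

On a finite graph $G=(V,E)$, the Ising model at inverse temperature $\beta$ gives $\sigma\in\{-1,+1\}^V$ the probability
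\begin{equation}\label{eq:ising}
\pi_{G}(\sigma)\propto\exp\Big(\beta\sum_{v\sim w}\sigma_v\sigma_w\Big)\,.
\end{equation}
Its Glauber dynamics $(X_t)_{t\ge0}$ resamples each spin at rate one from its conditional law. Thus an update of $v$ at time $t$ sets
\begin{equation}\label{eq:update}
X_t(v)=+1\quad\text{with probability}\quad\Big(1+\exp\Big(-2\beta\sum_{w\sim v}X_{t^-}(w)\Big)\Big)^{-1}\,,
\end{equation}
and $X_t(v)=-1$ otherwise. We work on $\Z^2$ and on the torus $\T_n^2=(\Z/n\Z)^2$, with $\beta$ above the critical point $\beta_c$. The dynamics on the torus then needs exponential time to travel between the plus and minus phases.

The phase ordering problem asks whether a bias in a disordered initial state selects one of the phases, and how fast the system equilibrates there; see Bray~\cite{Bray} for the physics and Liggett~\cite[Chapter IV]{Liggett} for an early mathematical formulation. At zero temperature, Fontes, Schonmann and Sidoravicius~\cite{FSS} proved fixation on $\Z^d$ from strongly biased product measures. At positive temperature there are results on trees~\cite{CM} and on random regular graphs~\cite{GSS,LiSly,PS}. Gheissari and Sly~\cite{GS} settled the case of a strong bias on $\Z^2$, and to our knowledge theirs is the only proof so far. The difficulty is that the bias is chosen before $\beta$, so the initial state may contain far more minuses than the equilibrium it is to reach.

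A related problem is the mixing time of a box of side $L$ with plus boundary conditions. For fixed $\beta$, Martinelli and Toninelli~\cite{MT} bounded it by $e^{L^{o(1)}}$ when $\beta$ is large, and Lubetzky, Martinelli, Sly and Toninelli~\cite{LMST} by $e^{C_\beta(\log L)^2}$ for all $\beta>\beta_c$. Ganguly and Gheissari~\cite{GG} recently obtained $L^{C_\beta}$. Phase ordering calls for a bound that is uniform as $\beta\to\infty$, which these statements do not provide. In~\cite{GS} it is obtained by developing uniform Ornstein--Zernike asymptotics and following the dependence on $\beta$ through~\cite{MT,LMST}.

In this paper we replace both parts of~\cite{GS}, the multiscale coupling and the uniform mixing bound, by short direct arguments.

\subsection{Main results}

Let $\pi^+_{\Z^2}$ be the infinite-volume plus measure, and let $\pi^+_{\T_n^2}=\pi_{\T_n^2}(\,\cdot\mid\sum_v\sigma_v\ge0)$. Write $\bigotimes\Rad(p)$ for the law of i.i.d.\ spins that equal $+1$ with probability $p$, and set $\Lambda_R=[-\frac R2,\frac R2]^2\cap\Z^2$.

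\begin{thm}\label{thm:main}
There are $p_0<1$ and $\beta_0<\infty$ such that the following holds for every $p>p_0$ and every $\beta>\beta_c$, with $x_0\sim\bigotimes\Rad(p)$.

\smallskip\noindent\textbf{Finite volume.} Let $t_n=\lceil\exp((\log\log n)^{10})\rceil$. There is $c>0$ such that for all large $n$, with probability at least $1-1/n$ over $x_0$, the dynamics on $\T_n^2$ satisfies
\[
\|\P_{x_0}(X_t\in\cdot)-\pi^+_{\T_n^2}\|_\tv\le n^{-10}\qquad\text{for all }t\in[t_n,e^{cn}]\,.
\]
\textbf{Infinite volume.} With probability over $x_0$ tending to $1$ as $R\to\infty$, the dynamics on $\Z^2$ satisfies
\[
\|\P_{x_0}(X_t(\Lambda_R)\in\cdot)-\pi^+_{\Z^2}(\sigma(\Lambda_R)\in\cdot)\|_\tv\le\exp\big(-e^{(\log t)^{1/9}}\big)\qquad\text{for all }t\ge R\,.
\]
The constant $c$, the threshold for $n$, and the convergence in $R$ are uniform over $\beta\ge\beta_0$.
\end{thm}

\begin{remark}
For large $n$ and $t$ we have $t_n\le\exp((\log n)^{1/100})=n^{o(1)}$ and $e^{(\log t)^{1/9}}\ge(\log t)^{10}$. So Theorem~\ref{thm:main} contains Theorem~1 of~\cite{GS}, together with the remark on constants that follows it. We do not revisit the extensions in~\cite{GS} to other initial laws or, conditionally, to higher dimensions.
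\end{remark}

\subsection{Proof sketch}

\subsubsection{The multiscale step}

Run the dynamics from $x_0$ and from all-plus with the same randomness. Let $q(t)$ be, roughly, the probability that they disagree at the origin at time $t$. Let $\psi(t)$ be the same probability with $x_0$ replaced by a sample of $\pi^+_{\Z^2}$.

Disagreements at time $t$ are independent beyond distance $O(t)$. So if $q(t)$ is small, then only a few of them, say $m$, are close enough to influence the origin by a much later time $T$. Away from these $m$ sites, our configuration lies above a sample of $\pi^+_{\Z^2}$. Setting $m$ spins of such a sample to minus produces a law with density at most $e^{O(\beta m)}$. After a union bound over the positions of these spins, we get
\[
q(T)\ \lesssim\ \big(CT^2q(t)\big)^{cm/t^2}+\big(CT^2e^{8\beta}\big)^m\,\psi(T-t)\,.
\]
When $\beta\le m$, the decay of $\psi$ beats the prefactor. When $\beta>m$, the relevant spacetime box sees no thermal noise at all, and zero-temperature dynamics removes $m$ minuses in time $O(m^3)$.

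The plan of making disagreements sparser from scale to scale is that of~\cite{FSS,GS}. In~\cite{GS} they are cured by covering them with separated boxes and comparing with local chains across buffer annuli. The density bound replaces that construction and the interface estimates it needs.

\subsubsection{Uniform-in-$\beta$ mixing with plus boundary}

The decay of $\psi$ comes from the following bound, in which $B_L=[-L,L]^2\cap\Z^2$.

\begin{thm}\label{thm:mixing}
For every $\beta_1>\beta_c$ there is $C$ such that, for all $\beta\ge\beta_1$ and $L\ge2$, Glauber dynamics on $B_L$ with plus boundary conditions has $\tmix\le\exp(C(\log L)^6)$.
\end{thm}

For large $\beta$, \cite[Theorem 4]{GS} has the better exponent $3$, but any exponent suffices here. We keep the outline of~\cite{MT,LMST}: alternately reduce the height and the width of a rectangle containing an interface, and reduce the width by pinning the interface to short plus segments of the floor. Each step is carried out differently, so that only deterministic boundary conditions occur.

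To reduce the height we release frozen minus spins one at a time, each equilibrium being a warm start for the next. This device is used in~\cite{GG} together with a weak Poincar\'e inequality, and goes back to~\cite{LS,EEGP}. For us, reversibility supplies what is needed from the all-plus start. To reduce the width we sandwich each site between two narrower systems, as in Martinelli and Olivieri~\cite{MO}. Since we can afford to lose $\exp(\mathrm{polylog}\,L)$ throughout, the two interface estimates involved follow from one crude lower bound on a two-point function, which we get from the Simon--Lieb inequality.

\medskip
Besides textbook facts on the Ising model~\cite{FV} and on Markov chains~\cite{LP}, we use only equilibrium results. These are (D1)--(D5) in Section~\ref{sec:dual} and, for the torus at $\beta<\beta_0$, the two estimates in Lemma~\ref{lem:torus}. From~\cite{GS} we borrow two further ideas: treating bounded $\beta$ by stochastic domination, and treating small boxes by comparison with zero temperature.

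\section{The multi-scale recursion}\label{sec:multiscale}

In this section and in Appendix~\ref{sec:mixing} we fix $\beta_1>\beta_c$ and take $\beta\ge\beta_1$. The constants $C,c>0$, and the meaning of ``large'', depend only on $\beta_1$. Distances and diameters are in the $\ell^\infty$ norm, and $B_r(v)=v+B_r$. Paths take nearest-neighbor steps.

\subsection{Notation and the grand coupling}

A \emph{pinning} is an element $\xi\in\{-1,0,+1\}^{\Z^2}$ with finitely many zeros. The zeros are its \emph{free} sites, and every other site $v$ is frozen to $\xi_v$. We view the resulting Ising measure $\pi^\xi$ as a measure on $\{\pm1\}^{\Z^2}$. It is stochastically increasing in $\xi$. Let $\cM_K(v)$ be the decreasing event that $v$ lies on a path of minus sites of diameter at least $K$. With plus boundary conditions on a box,
\begin{equation}\label{eq:peierls}
\pi^+_{B_r}(\cM_K(v))\le Ce^{-c\beta(K+1)}\qquad\text{for all }r,\ v\text{ and }K\ge0\,.
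\end{equation}
This standard bound is a special case of Lemma~\ref{lem:paths} below. The next lemma is also standard.

\begin{lemma}\label{lem:shield}
Let $\xi\le\xi'$ be pinnings that agree on a set $D$, and let $v\in D$ be free. Then $\pi^{\xi'}(\sigma_v=+)-\pi^\xi(\sigma_v=+)$ is at most the $\pi^\xi$-probability that there is a minus path from $v$ to $D^c$ whose sites, except possibly the last, are free.
\end{lemma}

\begin{proof}
Under $\pi^\xi$, reveal $D^c$, and then keep revealing free sites of $D$ that are adjacent to a revealed minus. Let $U$ be the set of free sites of $D$ that remain unrevealed. Each outer neighbor of $U$ is a plus or a frozen site of $D$, so the conditional law on $U$ dominates the marginal of $\pi^{\xi'}$. Finally, $v$ can be revealed to be minus only if a path as in the statement exists.
\end{proof}

Give each site a rate-one Poisson clock, and each ring an independent uniform mark in $[0,1]$. An update gives $+1$ exactly when its mark is at most the probability in~\eqref{eq:update}. We drive all chains by these rings and marks. This coupling is monotone in the initial state and in the pinning. On $\Z^2$, write $X^\sigma$ for the chain started from $\sigma$, $X^+$ for the one started from all-plus, $X=X^{x_0}$, and $Y$ for the stationary chain started from $\pi^+_{\Z^2}$.

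A \emph{$k$-trail from $v$} in a time interval is a sequence of sites $v=v_1\sim v_2\sim\dots\sim v_k$ that ring at times $s_1>\dots>s_k$ in that interval. By a first moment bound, in an interval of length $t$,
\begin{equation}\label{eq:speed}
\P(\text{there is a $k$-trail from }v)\le(4t)^k/k!\le e^{-k}\qquad\text{if }k\ge30t\,.
\end{equation}
If there is none, the spin at $v$ at the end of the interval is an increasing function of the spins in $B_k(v)$ at its start. That function is determined by the rings and marks in $B_k(v)$.

\subsection{Zero-temperature dynamics}

In the \emph{zero-temperature dynamics}, an updated site follows the majority of its neighbors, and in a tie becomes $+1$ if the mark is at most $1/2$. This agrees with~\eqref{eq:update} unless the mark is within $e^{-4\beta}$ of $0$ or $1$. We call such marks \emph{thermal}. A crude form of the erosion bound of~\cite{FSS} will be enough.

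\begin{lemma}\label{lem:zero}
Consider zero-temperature dynamics in a rectangle with sides at most $k$ and plus boundary conditions. From any initial state, it is all-plus at time $t$ except with probability $2^{-\lfloor t/4k^3\rfloor}$.
\end{lemma}

\begin{proof}
Suppose all rows above a given row are plus. They stay so, since each of their sites has three plus neighbors. Let $N$ be the number of consecutive pluses at the left end of the given row. Until the row is full, $N$ increases at rate at least $1/2$. It decreases only by one, and at rate at most $1/2$. So $N^2$ has drift at least $1/2$, and the row fills in expected time at most $2k^2$. The rectangle therefore fills in expected time at most $2k^3$. Apply Markov's inequality on successive intervals of length $4k^3$.
\end{proof}

\subsection{Relaxation from the all-plus state}

Let $\psi(t)=\P(X_t^+(0)\ne Y_t(0))$. We bound it by the usual localization argument~\cite{MT,LMST,GhSi}.

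\begin{lemma}\label{lem:psi}
For all large $t$, we have $\psi(t)\le\exp(-c\,e^{(\log t)^{1/7}})$.
\end{lemma}

\begin{proof}
Let $r=\lceil e^{(\log t)^{1/7}}\rceil$. By Theorem~\ref{thm:mixing}, the box $B_r$ with plus boundary conditions has mixing time at most $\sqrt t$. Freezing its complement to plus can only raise $X^+$, so
\[
\psi(t)=\P(X^+_t(0)=+)-\pi^+_{\Z^2}(\sigma_0=+)\le2^{-\lfloor\sqrt t\rfloor}+\pi^+_{B_r}(\sigma_0=+)-\pi^+_{\Z^2}(\sigma_0=+)\,.
\]
The last difference is at most $Ce^{-cr}$, by Lemma~\ref{lem:shield} and~\eqref{eq:peierls} applied in $B_{r'}$ with $r'\to\infty$.
\end{proof}

\subsection{Curing a small set of disagreements}

Let $\sigma^S$ denote $\sigma$ with its spins in $S$ set to minus, and define
\[
m(T)=\big\lfloor e^{(\log T)^{1/8}}\big\rfloor\,.
\]
This grows faster than every power of $\log T$ and more slowly than every power of $T$.

\begin{lemma}\label{lem:cure}
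Let $T$ be a large integer, $m=m(T)$ and $u\in[T/2,T]$. Let $\sigma\sim\pi^+_{\Z^2}$ be independent of the rings and marks. With probability at least $1-e^{-\sqrt m}$,
\[
X_u^{\sigma^S}(0)=X_u^+(0)\qquad\text{for every }S\subset B_{30T}\text{ with }|S|\le m\,.
\]
\end{lemma}

\begin{proof}
There are at most $(CT^2)^m\le e^{m^2}$ such sets $S$.

\smallskip\noindent\emph{The case $\beta\le m$.} Given the spins outside $S$, those in $S$ are all minus with probability at least $(1+e^{8\beta})^{-m}$. So the law of $\sigma^S$ has density at most $(1+e^{8\beta})^m\le e^{9m^2}$ with respect to $\pi^+_{\Z^2}$, and
\[
\P\big(X_u^{\sigma^S}(0)\ne X_u^+(0)\big)\le e^{9m^2}\psi(u)\,.
\]
Lemma~\ref{lem:psi} gives $\psi(u)\le e^{-m^3}$, and we conclude by a union bound over $S$.

\smallskip\noindent\emph{The case $\beta>m$.} Consider the event that $\sigma$ is all-plus on $B_{30T}$, that this box has no thermal mark in $[0,T]$, and that there is no $30T$-trail from $0$ in $[0,T]$. By~\eqref{eq:peierls} with $K=0$ and~\eqref{eq:speed}, it fails with probability at most $CT^3e^{-c\beta}+e^{-30T}\le\frac12e^{-\sqrt m}$. When it holds, $X_u^{\sigma^S}(0)$ equals the spin at $0$ of the zero-temperature dynamics whose initial minus set is $S$. It suffices to show that this spin is likely to be plus for all $S$ at once.

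Let $I$ and $J$ be the projections of $S$ to the two axes, with all gaps of length one filled in. Then $|I|,|J|\le2m$. A site outside $I\times J$ has at most one neighbor in $I\times J$, so all these sites stay plus forever. The components of $I\times J$ thus evolve as rectangles with plus boundary conditions. By Lemma~\ref{lem:zero}, the origin is minus at time $u$ with probability at most $2^{-\lfloor u/32m^3\rfloor}\le e^{-m^3}$. A union bound over $S$ finishes the proof.
\end{proof}

\subsection{Bounding the probability of a bad site}

\begin{definition}
For an integer $t\ge1$, a site $v$ is \emph{bad at time $t$} if $X_t(v)\ne X_t^+(v)$ or there is a $30t$-trail from $v$ in $[0,t]$. Let $q(t)$ be the probability of this event, averaged over $x_0\sim\bigotimes\Rad(p)$.
\end{definition}

This event is determined by the initial spins, rings and marks in $B_{30t}(v)$. Sites at mutual distances greater than $60t$ are therefore bad independently.

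\begin{prop}\label{prop:bad}
There is $p_1=p_1(\beta_1)<1$ such that $q(T)\le\exp(-m(T)^{1/3})$ for all $p>p_1$, all $\beta\ge\beta_1$ and all integers $T\ge1$.
\end{prop}

\begin{proof}
Given $T$, put $m=m(T)$, $t=\lfloor m^{1/4}\rfloor$ and $k=\lceil m^{1/3}\rceil$. Then $\log m(t)$ is of order $(\log T)^{1/64}$, so $m(t)$ still grows faster than every power of $\log T$. Choose $T_0=T_0(\beta_1)$ so large that, for $T>T_0$, Lemma~\ref{lem:cure} applies and
\[
t\le T/2,\quad k(120t+1)^2\le m,\quad|B_{30T}|\,e^{-m(t)^{1/3}}\le e^{-2},\quad e^{-30T}+e^{-2k}+e^{-\sqrt m}\le e^{-m^{1/3}}\,.
\]
We always have $q(T)\le e^{-30T}+|B_{30T}|(1-p)$ and $m(T)\le T$. So we can choose $p_1$ for which the claim holds for all $T\le T_0$.

Now let $T>T_0$, and assume the claim at all earlier times. Let $S$ be the set of sites of $B_{30T}$ that are bad at time $t$. If $|S|>m$, a greedy choice finds $k$ of them at mutual distances greater than $60t$. Hence
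\[
\P(|S|>m)\le\big(|B_{30T}|\,q(t)\big)^k\le e^{-2k}\,.
\]
On $B_{30T}\setminus S$ we have $X_t=X_t^+\ge Y_t$, so $X_t\ge(Y_t)^S$ on $B_{30T}$. Suppose there is no $30T$-trail from $0$ in $[0,T]$. Then $X_T(0)$ and $X_T^+(0)$ both lie between the time-$T$ spins at $0$ of the chains started at time $t$ from $(Y_t)^S$ and from all-plus. The configuration $Y_t$ has law $\pi^+_{\Z^2}$ and is independent of the updates after time $t$. Lemma~\ref{lem:cure} with $u=T-t$ covers all sets of size at most $m$ simultaneously, so it applies to our random $S$. Therefore
\[
q(T)\le e^{-30T}+e^{-2k}+e^{-\sqrt m}\le e^{-m^{1/3}}\,.\qedhere
\]
\end{proof}

\section{Convergence to the plus phase}\label{sec:conclusion}

In this section, constants may depend on $\beta$, but are absolute once $\beta$ exceeds a large absolute constant $\beta_0\ge1$.

\subsection{Equilibrium estimates on the torus}

Write $\T=\T_n^2$ and $M=\sum_v\sigma_v$.

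\begin{lemma}\label{lem:torus}
For every $\beta>\beta_c$ there are $C,c>0$, not depending on $\beta$ when $\beta\ge\beta_0$, such that
\[
\pi_\T(|M|\le1)\le Ce^{-cn}\qquad\text{and}\qquad\pi_\T^+(\sigma_0=+)\ge\pi^+_{\Z^2}(\sigma_0=+)-Ce^{-cn}\,.
\]
\end{lemma}

\begin{proof}
Both bounds are known for each fixed $\beta>\beta_c$. The first is the surface-order large deviation bound of~\cite{Pisztora,Bodineau}, in the form used in~\cite{GhSi}. The second follows from~\cite[Theorem 1.4]{GhSi}, which gives $|\pi^+_\T(\sigma_0=+)-\pi^+_{B_r}(\sigma_0=+)|\le Ce^{-r/C}$ for $r<n/2$. We include the routine Peierls argument that gives uniformity for $\beta\ge\beta_0$. We may assume that $n$ is large.

A contour is a connected component of the set of dual edges separating unequal spins. There are at most $n^2C^k$ possible contours with $k$ edges. Call $\gamma$ small if $|\gamma|<n/20$, and large otherwise. Erasing some small contours, or erasing all large contours, leaves the contour set of a configuration. So $\prod_ie^{-2\beta|\gamma_i|}$ bounds the probability that given distinct small contours $\gamma_i$ all occur, and also the probability that given $\gamma_i$ are exactly the large contours. It follows that a large contour exists with probability at most $\prod_{\gamma\text{ large}}(1+e^{-2\beta|\gamma|})-1\le e^{-n}$. Also, if $V$ is the sum of $|\gamma|^2$ over the small contours that occur, then
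\[
\pi_\T\big[e^{V/n}\big]\le\prod_{\gamma\text{ small}}\Big(1+\big(e^{|\gamma|^2/n}-1\big)e^{-2\beta|\gamma|}\Big)\le\exp\Big(n\sum_{k\ge1}k^2(Ce^{1-2\beta})^k\Big)\le e^{n/6}\,.
\]

When all contours are small, the sites enclosed by no contour share a sign. Let $\mathcal G^\pm$ be the two resulting events. On $\mathcal G^+$ there are at most $V$ minuses, so $\pi_\T(\mathcal G^+,M\le1)\le\pi_\T(V\ge n^2/3)\le e^{-n/6}$. With spin-flip symmetry, this proves the first bound. It also shows that $\{M\ge0\}$ and $\mathcal G^+$ differ by an event of probability at most $Ce^{-n/6}$.

Let $\mathcal A$ be the event that no minus path joins $B_{n/8}$ to $B_{n/4}^c$. It holds on $\mathcal G^+$. It fails on $\mathcal G^-$, because it yields a $*$-connected plus circuit around $B_{n/8}$, which no small contour can enclose. So $\pi_\T^+$ is within $Ce^{-n/6}$ of $\pi_\T(\cdot\mid\mathcal A)$ in total variation. Revealing minus clusters from outside $B_{n/4}$, as in Lemma~\ref{lem:shield}, gives $\pi_\T(\sigma_0=+\mid\mathcal A)\ge\pi^+_{\Z^2}(\sigma_0=+)$.
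\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $p_0=\max\{p_1(1),(1+e^{-8})^{-1}\}$ and $g(t)=e^{(\log t)^{1/9}}$. We claim that for $p>p_0$ and $\beta>\beta_c$,
\begin{equation}\label{eq:rate}
q(t)+\psi(t)\le e^{-4g(t)}\qquad\text{for all large integers }t\,.
\end{equation}
For $\beta\ge1$, this follows from Proposition~\ref{prop:bad} and Lemma~\ref{lem:psi} with $\beta_1=1$. For $\beta<1$, every conditional probability of a plus is below $p$, so we can couple $x_0\ge Y_0$. Then $q(t)\le e^{-30t}+\psi(t)$, and Lemma~\ref{lem:psi} with $\beta_1=\beta$ applies.

\begin{proof}[Proof of Theorem~\ref{thm:main}: infinite volume]
Take $Y_0$ independent of $x_0$. For an integer $j$, let $E_j(x_0)=\P_{x_0}(X_j(B_{2j})\ne Y_j(B_{2j}))$. By~\eqref{eq:rate}, $\E[E_j]\le|B_{2j}|(q(j)+\psi(j))\le e^{-3g(j)}$ for large $j$. By Markov's inequality, except with probability $\sum_{j\ge\lfloor R\rfloor}e^{-g(j)}=o(1)$, we have $E_j\le e^{-2g(j)}$ for all $j\ge\lfloor R\rfloor$.

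Fix such an $x_0$, let $t\ge R$, and put $j=\lfloor t\rfloor$. If $X_j=Y_j$ on $B_{2j}$, and no site of $B_j$ has a $j$-trail in $[j,j+1]$, then $X_t=Y_t$ on $B_j\supset\Lambda_R$. So the total variation distance is at most $e^{-2g(j)}+|B_j|e^{-j}\le e^{-g(t)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}: finite volume]
All chains now run on $\T$. Let $Z$ start from an independent sample of $\pi_\T^+$. The chain that rejects moves to $\{M<0\}$ is stationary under $\pi_\T^+$, and it agrees with $Z$ until a clock rings while it has $M\le1$. By Lemma~\ref{lem:torus},
\begin{equation}\label{eq:quasi}
\|\P(Z_t\in\cdot)-\pi_\T^+\|_\tv\le tn^2\,\pi_\T^+(M\le1)\le Ctn^2e^{-cn}\,.
\end{equation}
Since $t_n=o(n)$, the ball $B_{30t_n}$ embeds in $\T$. Comparing with $\Z^2$ by~\eqref{eq:speed}, we get for every $v$ that
\[
\P(X_{t_n}(v)\ne X^+_{t_n}(v))\le q(t_n)\,,\qquad\P(X^+_{t_n}(v)=+)\le\pi^+_{\Z^2}(\sigma_0=+)+\psi(t_n)+e^{-30t_n}\,.
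\]
As $Z\le X^+$, the probability that these two chains differ at $v$ is the difference of their marginals there. Using Lemma~\ref{lem:torus}, \eqref{eq:rate}, \eqref{eq:quasi} and $g(t_n)\ge(\log n)^2$, we find
\[
\P(X_{t_n}\ne Z_{t_n})\le n^2\big(q(t_n)+\psi(t_n)+e^{-30t_n}+Ct_nn^2e^{-cn}\big)\le n^{-12}\,.
\]
So with probability at least $1-1/n$, the initial state satisfies $\P_{x_0}(X_{t_n}\ne Z_{t_n})\le n^{-11}$. Chains that have met stay together, and~\eqref{eq:quasi} gives the claim for all $t\in[t_n,e^{cn/2}]$.
\end{proof}

\appendix

\section{Quasi-polynomial mixing with plus boundary, uniformly in $\beta$}\label{sec:mixing}

Here we prove Theorem~\ref{thm:mixing} and~\eqref{eq:peierls}. From Section~\ref{sec:multiscale} we use only the grand coupling and Lemmas~\ref{lem:shield} and~\ref{lem:zero}.

\subsection{Reduction to a bound that depends on $\beta$}

Let $\trel(\xi)$ be the inverse spectral gap of the dynamics with pinning $\xi$, taken to be $1$ if no site is free. Let $X^{\xi,\pm}$ be this dynamics started with all free spins equal to $\pm1$. We recall two facts about reversible chains~\cite{LP}. If $\xi$ has $N$ free sites, then $\min\pi^\xi\ge(2e^{8\beta})^{-N}$ on its support, so from any initial state
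\begin{equation}\label{eq:gap-to-tv}
\|\P(X_t^\xi\in\cdot)-\pi^\xi\|_\tv\le(2e^{8\beta})^Ne^{-t/\trel(\xi)}\,.
\end{equation}
Conversely, for $t\ge1$,
\begin{equation}\label{eq:tv-to-gap}
\P(X_t^{\xi,+}\ne X_t^{\xi,-})\le1/2\quad\text{implies}\quad\trel(\xi)\le2t\,.
\end{equation}

\begin{prop}\label{prop:gap}
Let $\lambda$ be a large integer, $\beta_1\le\beta\le\lambda$ and $1\le L\le e^\lambda$. Then $B_L$ with plus boundary conditions has $\trel\le e^{C\lambda^6}$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:mixing}]
Suppose that $\beta$ is large and $L\le e^{\beta/2}$, and let $t=12(2L+1)^3$. The probability of a thermal mark in $B_L$ by time $t$ is at most $CL^5e^{-4\beta}\le1/8$. By Lemma~\ref{lem:zero}, all initial states have coalesced by time $t$ with probability at least $3/4$, so $\tmix\le t$. In every other case $\beta\le C\log L$. We then apply Proposition~\ref{prop:gap} with $\lambda=\lceil C\log L\rceil$, followed by~\eqref{eq:gap-to-tv}.
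\end{proof}

From now on $\lambda$ and $\beta$ are as in Proposition~\ref{prop:gap}. Asymptotic notation refers to $\lambda\to\infty$ and is uniform in $\beta$. Every region below has $e^{O(\lambda)}$ sites. A quantity is \emph{negligible} if it is at most $e^{-c\lambda^2}$, a property that survives multiplication by $e^{O(\lambda)}$. We abbreviate $\cM(v)=\cM_{\lambda^2}(v)$ and $Q_v=B_{\lambda^2}(v)$.

\subsection{Two-point function estimates}\label{sec:dual}

Define $\beta^*<\beta_c$ by $\tanh\beta^*=e^{-2\beta}$. For a finite subgraph $H$ of the dual lattice and a set $A$ of its vertices, let $G_H(A)$ be the expectation of $\prod_{x\in A}\sigma_x$ at $\beta^*$ with free boundary conditions. We omit $H$ for the whole lattice, and shift coordinates so that the dual lattice is $\Z^2$ when convenient. We use five classical facts.

\begin{itemize}
\item[(D1)] \emph{Griffiths' inequalities}~\cite{FV}. $G_H(A)$ is increasing in $H$, and $G_H(A\triangle A')\ge G_H(A)G_H(A')$.
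\item[(D2)] \emph{Lebowitz' inequality}~\cite{Lebowitz}. A four-point function is at most the sum, over the three pairings of its points, of the product of the two two-point functions.
\item[(D3)] \emph{The Simon--Lieb inequality}~\cite{Simon,Lieb}. If $S$ is a rectangle with inner vertex boundary $\partial S$, and $x\in S$, $y\notin S$, then $G_H(x,y)\le\sum_{z\in\partial S\cap H}G_S(x,z)G_H(z,y)$.
\item[(D4)] \emph{The switching lemma}~\cite{GHS,Aizenman}. Choose $\omega$ among the edge sets of $H$ whose set of odd-degree vertices is $A$, with probability proportional to $e^{-2\beta|\omega|}$. Then for $x\ne u$,
\[
\P(x\leftrightarrow u\text{ in }\omega)\le G_H(x,u)\,G_H(A\triangle\{x,u\})/G_H(A)\,.
\]
Indeed, $\omega$ is the odd part of a random current with sources $A$. The right side is the probability that $x\leftrightarrow u$ in the sum of that current and an independent sourceless one.
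\item[(D5)] \emph{The exact correlation length}~\cite[Theorem 2]{BDC}. For every $z\in\Z^2$,
\[
\lim_{k\to\infty}-\tfrac1k\log G(0,kz)=\max_{\theta\in W}\theta\cdot z\,,\qquad W=\Big\{\theta\in\R^2:\cosh\theta_1+\cosh\theta_2\le\sinh2\beta+\frac1{\sinh2\beta}\Big\}\,.
\]
(In~\cite{BDC} the maximum is written out by Lagrange multipliers. The bound defining $W$ is the same for $\beta$ and $\beta^*$.)
\end{itemize}

By (D1) we have $G(0,kz)\ge G(0,z)^k$, so (D5) gives
\begin{equation}\label{eq:upper}
G(x,y)\le e^{-\theta\cdot(y-x)}\qquad\text{for all }\theta\in W\,.
\end{equation}
The bound defining $W$ equals $1+\cosh\tau$, where $\tau=2\beta+\log\tanh\beta\in[c\beta,2\beta]$. In particular $G(x,y)\le e^{-\tau\|x-y\|_\infty}$. Near $(\tau,0)$, the boundary of $W$ consists of the points $\theta(s)=(\tau-\phi(s),s)$, where $\phi$ is the even function given by $2\sinh(\tau-\phi/2)\sinh(\phi/2)=\cosh s-1$. Since $\tau\ge c$, we have uniformly in $\beta$ that
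\begin{equation}\label{eq:phi}
\phi(s)=(1+O(s^2))\,\epsilon s^2\quad\text{as }s\to0\,,\qquad\text{where }\epsilon=\frac1{2\sinh\tau}\in[e^{-2\lambda},C]\,.
\end{equation}

The next lemma is the only lower bound we need. It says that crossing a strip of height $2b$, over a distance of order $b^2/(\epsilon\kappa)$, costs an extra factor of only $e^{-O(\kappa)}$.

\begin{lemma}\label{lem:cross}
Let $b\le e^{2\lambda}$ be an integer and $\lambda^2\le\kappa\le b/\lambda$. Put $a=\lceil b^2/(\epsilon\kappa)\rceil$ and $S=[-2a,2a]\times[-b,b]$. There is an integer $w\in[a/4,2a]$ such that
\[
G_S\big((-w,-b),(w,b)\big)\ge e^{-2\tau w-4\kappa}\,.
\]
\end{lemma}

\begin{proof}
Let $\Sigma(\theta)=\sum_{z\in\partial S}G_S(0,z)e^{\theta\cdot z}$. We first run Simon's finite-size argument with a tilt. Suppose $\Sigma(\theta)<1$, and in a finite box $H$ let $F(x,y)=G_H(x,y)e^{\theta\cdot(y-x)}$. By (D3), $F(x,y)\le\Sigma(\theta)\max F$ whenever $y-x\notin S$. So the maximum of $F$ is attained with $y-x\in S$, and is bounded uniformly in $H$. By (D5) and convexity of $W$, this forces $\theta\in W$. Hence $\Sigma\ge1$ outside $W$, and by continuity also on $\partial W$.

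Take $s=\kappa/b\le1/\lambda$. By~\eqref{eq:phi},
\begin{equation}\label{eq:tilt}
sb=\kappa\,,\qquad\phi(s)a=(1+o(1))\kappa\,,\qquad\phi(2s)a=(4+o(1))\kappa\,.
\end{equation}
Since $\Sigma(\theta(s))\ge1$ and $\log|\partial S|=O(\lambda)=o(\kappa)$, some $z=(xa,yb)\in\partial S$ has
\[
G_S(0,z)\ge e^{-\theta(s)\cdot z-o(\kappa)}\,.
\]
Comparing this with~\eqref{eq:upper} at $\theta(0)$ and at $\theta(2s)$ gives $x-y\le o(1)$ and $y-3x\le o(1)$. These rule out the sides $x=\pm2$ and $y=-1$. Thus $z=(w,b)$ with $w\in[a/4,2a]$, and $G_S(0,z)\ge e^{-\tau w-2\kappa}$. Finally $G_S(-z,z)\ge G_S(0,z)^2$, by (D1) and symmetry.
\end{proof}

We now pass from dual correlations to minus paths. Let $\zeta$ be a pinning whose free set is a rectangle $R$. Let $R^*$ be the dual rectangle, made of the duals of the edges that meet $R$. Let $A$ be the set of boundary vertices of $R^*$ at which the boundary condition changes sign.

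\begin{lemma}\label{lem:paths}
Let $v\in R$, and let $\Gamma$ be the set of vertices of $R^*$ of the form $v+(\frac12,i+\frac12)$ with $i\ge0$. Suppose that $\Gamma\cap A=\emptyset$ and that the boundary site at the top of the column of $v$ is plus. Then for all $K\ge0$,
\[
\pi^\zeta(\cM_K(v))\le Ce^{-\tau(K+1)}+\sum_{x\in A}\sum_{u\in\Gamma}\frac{G(x,u)\,G(A\triangle\{x,u\})}{G_{R^*}(A)}\,.
\]
This holds for all $\beta\ge\beta_1$ and rectangles of any size. The case $A=\emptyset$ gives~\eqref{eq:peierls}.
\end{lemma}

\begin{proof}
For $\sigma\sim\pi^\zeta$, the set $\omega$ of edges of $R^*$ separating unequal spins has the law in (D4). Let $\omega_A$ be the union of its components that meet $A$, and let $\omega_0=\omega\setminus\omega_A$. By (D4) and (D1), the double sum bounds the probability that $\omega_A$ meets $\Gamma$.

Suppose it does not, and that $\cM_K(v)$ holds. Let $\sigma'$ be the configuration with plus boundary conditions whose set of separating edges is $\omega_0$. The segment from $v$ to the top boundary crosses no edge of $\omega_A$, so $\sigma'_v=\sigma_v=-1$. A minus path of $\sigma$ through $v$ crosses no edge of $\omega_0$, so it is also a minus path of $\sigma'$, and it stays in $R$. It is therefore surrounded by a component of $\omega_0$ of some diameter $k\ge K+1$. That component contains two vertices at distance $k$ from each other, both within distance $k$ of $v$.

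Given $\omega_A$, the set $\omega_0$ has the law in (D4) with no odd vertices, on the graph obtained by deleting the vertices of $\omega_A$. So it connects a given pair at distance $k$ with probability at most $e^{-2\tau k}$. It remains to note that $\sum_{k\ge K+1}(2k)^4e^{-2\tau k}\le Ce^{-\tau(K+1)}$.
\end{proof}

\subsection{Two bounds on the interface}

Order $\Z^2$ by rows from bottom to top, and from left to right within each row.

\begin{definition}\label{def:channel}
Given sites $o\preceq o'$, let $\eta$ equal $-1$ before $o$, $+1$ after $o'$, and $0$ otherwise. Given also a finite interval $I$, the \emph{channel with plus} (resp.\ \emph{minus}) \emph{walls} is the pinning that equals $\eta$ on $I\times\Z$ and $+1$ (resp.\ $-1$) elsewhere. Its \emph{width} is $|I|$, and its \emph{floor} is the row of $o$. Its \emph{height} is $o'_2-o_2$, which we require to be at most $e^{2\lambda}$.
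\end{definition}

So a channel is a rectangle, whose first and last rows may be incomplete, with minus below it and plus above it. A half-turn combined with a spin flip exchanges the two kinds of walls. For $1\le\ell\le8e^\lambda$, define the height scale
\[
b=b(\ell)=\max\big\{\lambda^4,\lceil\lambda\sqrt{\epsilon\ell}\,\rceil\big\}\,.
\]
Our first bound says that, with plus walls, the interface stays within $10b$ of the floor.

\begin{lemma}\label{lem:low}
Let $\xi$ be a channel with plus walls and width at most $\ell$. If $v$ is a free site at least $10b$ rows above the floor, then $\pi^\xi(\cM(v))$ is negligible.
\end{lemma}

\begin{proof}
Let the floor be row $0$. Apply Lemma~\ref{lem:cross} with this $b$ and $\kappa=\lambda^2$, so that $4w\ge a\ge\ell$. Let $I'\supset I$ be an interval of $4w$ sites. Let $R$ be the rectangle with rows $1,\dots,o_2'$ that extends $2a$ columns beyond $I'$ on each side. Let $\zeta$ equal $0$ on $R$, $-1$ on $I'\times(-\infty,0]$, and $+1$ elsewhere. Since $\zeta\le\xi$, it suffices to apply Lemma~\ref{lem:paths} to $\zeta$.

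Here $A=\{x,x'\}$ lies on the bottom side of $R^*$, with $x'=x+(4w,0)$. A translate of $S$ inside $R^*$ joins $x$ to $x+(2w,2b)$, and its mirror image joins that point to $x'$. So (D1) gives $G_{R^*}(A)\ge e^{-4\tau w-8\kappa}$. Each $u\in\Gamma$ is at least $10b$ higher than $x$. Using~\eqref{eq:upper} at $\theta(s)$ and $\theta(-s)$ with $s=\kappa/b$, and then~\eqref{eq:tilt},
\[
G(x,u)\,G(u,x')\le e^{-4w(\tau-\phi(s))-20sb}\le e^{-4\tau w+9\kappa-20\kappa}\,.
\]
Every term of the double sum is thus at most $e^{-3\lambda^2}$.
\end{proof}

Let $\Delta=\lambda^4$. The \emph{pad} at column $j$ is the set $(j-\Delta,j+\Delta]\times\{0\}$. Our second bound says that, in a strip of height $20b$, a plus pad keeps long minus paths away from its column.

\begin{lemma}\label{lem:pad}
Suppose $b=b(\ell)>\lambda^4$. Let $\xi$ be a pinning that is $+1$ on the pad at column $j$. Suppose that, in the columns within $\ell/10$ of $j$, it is nonnegative on rows $1,\dots,20b$ and is $+1$ on row $20b+1$. Then $\pi^\xi(\cM(v))$ is negligible for every $v\in\{j\}\times[0,20b]$.
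\end{lemma}

\begin{proof}
The site $(j,0)$ is plus, so assume $v_2\ge1$. Apply Lemma~\ref{lem:cross} with $10b$ in place of $b$, and with $\kappa=\lambda^3$. Since $b>\lambda^4$, we have $\ell\ge c\lambda^6$ and $a=O(\ell/\lambda)$, so $\Delta+4a=o(\ell)$. Let
\[
R=(j-\Delta-4a,\,j+\Delta+4a]\times[1,20b]\,.
\]
Let $\zeta$ equal $0$ on $R$, $+1$ on the pad and on $(j-\Delta-2w,j+\Delta+2w]\times\{20b+1\}$, and $-1$ elsewhere. Again $\zeta\le\xi$, and we apply Lemma~\ref{lem:paths} to $\zeta$.

With the origin moved to $(j+\frac12,\frac12)$, the set $A$ consists of $(\pm\Delta,0)$ and $(\pm(\Delta+2w),20b)$, and $\Gamma$ lies on the vertical axis. A translate of $S$ inside $R^*$ joins the two right-hand points of $A$, and its mirror image joins the two left-hand points. So $G_{R^*}(A)\ge e^{-4\tau w-8\kappa}$.

By (D2), each numerator is at most a sum of three products $G(x,u)G(u,x')G(y,y')$ with $\{x,x',y,y'\}=A$. The total horizontal distance $|x_1|+|x_1'|+|y_1-y_1'|$ equals $4w+2\Delta$ if $y$ and $y'$ are on the same side of the axis, and $4w+4\Delta$ otherwise. By~\eqref{eq:upper}, every term of the double sum is at most $3e^{-2\tau\lambda^4+8\lambda^3}$, which is negligible.
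\end{proof}

\subsection{Comparing relaxation times}

We need two standard comparisons.

\begin{lemma}\label{lem:local}
If two pinnings $\xi,\xi'$ differ at $k$ sites, then $\trel(\xi')\le e^{16\beta k}\,\trel(\xi)$.
\end{lemma}

\begin{proof}
We may assume that they differ at a single site $v$. The relaxation time of Glauber dynamics for a measure $\mu$ is
\[
\sup_f\ \frac{\min_{\alpha\in\R}\mu[(f-\alpha)^2]}{\sum_u\min_{f_u}\mu[(f-f_u)^2]}\,,
\]
where $f_u$ ranges over functions not depending on $\sigma_u$. This is at least $1$ (take $f=\sigma_u$), and does not depend on the normalization of $\mu$. In a system where $v$ is frozen, adjoin an independent fair spin indexed by $v$; this does not change the relaxation time. The two measures now live on the same space, and the ratio of their unnormalized weights lies in $[e^{-8\beta},e^{8\beta}]$.
\end{proof}

\begin{lemma}\label{lem:sandwich}
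Suppose that for each free site $v$ of $\xi$ there are pinnings $\xi_v^-\le\xi\le\xi_v^+$ such that $\pi^{\xi_v^+}(\sigma_v=+)-\pi^{\xi_v^-}(\sigma_v=+)$ is negligible. If all these pinnings have $e^{O(\lambda)}$ free sites, then $\trel(\xi)\le e^{C\lambda}\max_{v,\pm}\trel(\xi_v^\pm)$.
\end{lemma}

\begin{proof}
Let $t=e^{C\lambda}\max_{v,\pm}\trel(\xi_v^\pm)$. Both chains $X^{\xi,\pm}$ lie between $X^{\xi_v^-,-}$ and $X^{\xi_v^+,+}$. By~\eqref{eq:gap-to-tv}, the latter two are negligibly far from their equilibria at time $t$. So $\P(X_t^{\xi,+}(v)\ne X_t^{\xi,-}(v))$ is negligible. Sum over $v$ and use~\eqref{eq:tv-to-gap}.
\end{proof}

\subsection{The recursive scheme}

Let $\Theta(\ell)$ be the largest relaxation time of a channel of width at most $\ell$. Let $\Theta'(\ell)$ be the same maximum over those channels whose height is at most $20b(\ell)$. By symmetry, it is enough to consider plus walls when bounding either one. We take $\ell$ to be a power of two.

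\begin{prop}[Reducing the height]\label{prop:height}
We have $\Theta(\ell)\le e^{C\lambda^5}\,\Theta'(\ell)$.
\end{prop}

\begin{proof}
Let $t=e^{C\lambda^5}\Theta'(\ell)$. Let $\xi$ be any channel with plus walls and width at most $\ell$, translated so that its floor is row $0$.

\smallskip\noindent\emph{The plus start.} We claim that for every free site $v$,
\begin{equation}\label{eq:top}
\delta(\xi,v):=\P(X_t^{\xi,+}(v)=+)-\pi^\xi(\sigma_v=+)\quad\text{is negligible}\,,
\end{equation}
and that the same holds at all times after $t$. Let $D=Q_v$ if $v_2>10b$, and let $D$ be the union of the rows up to $20b$ otherwise. Let $\xi'$ equal $\xi$ on $D$ and $+1$ elsewhere. In the first case $\xi'$ has $O(\lambda^4)$ free sites, so $\trel(\xi')\le e^{O(\lambda^5)}$ by Lemma~\ref{lem:local}. In the second case $\trel(\xi')\le\Theta'(\ell)$. By~\eqref{eq:gap-to-tv}, the chain $X^{\xi',+}\ge X^{\xi,+}$ is negligibly far from $\pi^{\xi'}$ from time $t$ on. In both cases, a minus path from $v$ to $D^c$ implies $\cM(u)$ for some free $u$ with $u_2\ge10b$. The claim now follows from Lemmas~\ref{lem:shield} and~\ref{lem:low}.

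\smallskip\noindent\emph{The minus start.} List the free sites in decreasing order as $v_1,\dots,v_N$. Let $\xi_i$ be $\xi$ with $v_{i+1},\dots,v_N$ frozen to minus. For $i\ge1$ this is again a channel with plus walls, so~\eqref{eq:top} applies to it. Moreover $\pi^{\xi_{i-1}}=\pi^{\xi_i}(\cdot\mid\sigma_{v_i}=-)$.

Run the $\xi_i$-dynamics for time $t$ from $\pi^{\xi_{i-1}}$. By reversibility and then monotonicity, the density at $\sigma$ of the resulting law with respect to $\pi^{\xi_i}$ is
\[
\frac{\P_\sigma(X_t^{\xi_i}(v_i)=-)}{\pi^{\xi_i}(\sigma_{v_i}=-)}\ \ge\ \frac{\P(X_t^{\xi_i,+}(v_i)=-)}{\pi^{\xi_i}(\sigma_{v_i}=-)}\ \ge\ 1-(1+e^{8\beta})\,\delta(\xi_i,v_i)\,.
\]
So that law is within $(1+e^{8\beta})\delta(\xi_i,v_i)$ of $\pi^{\xi_i}$ in total variation.

Now start with all free spins minus, which is $\pi^{\xi_0}$, and run the dynamics of $\xi_1,\dots,\xi_N$ in turn, each for time $t$. The errors add, so the final law is negligibly far from $\pi^\xi$. Since $\xi_i\le\xi$, this process stays below $X^{\xi,-}$. Together with the plus start, this shows that $\P(X_{Nt}^{\xi,+}(v)\ne X_{Nt}^{\xi,-}(v))$ is negligible for every $v$. By~\eqref{eq:tv-to-gap}, $\trel(\xi)\le2Nt$.
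\end{proof}

\begin{prop}[Reducing the width]\label{prop:width}
If $b(\ell)>\lambda^4$, then $\Theta'(\ell)\le e^{C\lambda^5}\,\Theta(\ell/2)$. Otherwise $\Theta'(\ell)\le e^{C\lambda^6}$.
\end{prop}

\begin{proof}
Let $\xi$ be a channel with plus walls, width at most $\ell$, height at most $20b$, and floor at row $0$. Let $\eta$ and $I$ be as in Definition~\ref{def:channel}.

Suppose first that $b=\lambda^4$. By Lemma~\ref{lem:local}, freezing the middle column costs a factor $e^{C\lambda^5}$. It leaves two independent systems, and the relaxation time of their product is the larger of their relaxation times. After $O(\lambda)$ rounds of bisection no site is free, which proves the second claim.

Now let $b>\lambda^4$, so that $\ell\ge c\lambda^6$. Choose at most $21$ columns, from $\min I-1$ to $\max I+1$ inclusive, with consecutive ones at most $\ell/10$ apart. Obtain $\tilde\eta$ and $\tilde\xi$ from $\eta$ and $\xi$ by setting the pads at all chosen columns to $+1$. Then $\tilde\eta\le\tilde\xi$, with equality on $I\times\Z$. By Lemma~\ref{lem:local}, it suffices to bound $\trel(\tilde\xi)$.

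For a free site $v$ of $\tilde\xi$, let $J=(v_1-\ell/4,v_1+\ell/4]$ and define
\[
\xi_v^+=\begin{cases}\tilde\xi&\text{on }J\times\Z\,,\\+1&\text{elsewhere}\,,\end{cases}
\qquad\qquad
\xi_v^-=\begin{cases}\tilde\xi&\text{on }Q_v\,,\\\tilde\eta&\text{on }(J\times\Z)\setminus Q_v\,,\\-1&\text{elsewhere}\,.\end{cases}
\]
Then $\xi_v^-\le\tilde\xi\le\xi_v^+$. Up to changes at $O(\lambda^4)$ sites, $\xi_v^+$ is a channel over $I\cap J$ with plus walls, and $\xi_v^-$ is a channel over $J$ with minus walls. So both have relaxation time at most $e^{C\lambda^5}\Theta(\ell/2)$.

The two pinnings agree on $D=((I\cap J)\times\Z)\cup Q_v$. Consider a minus path from $v$ to $D^c$ as in Lemma~\ref{lem:shield}. It leaves $Q_v$, so its diameter exceeds $\lambda^2$. It also leaves $(I\cap J)\times\Z$, so it visits a chosen column $j$ with $|j-v_1|\le\ell/10$. Its first visit to that column is either at $v$ or by a horizontal step from a free site. Hence $\cM(u)$ holds for some $u\in\{j\}\times[0,20b]$. The columns within $\ell/10$ of $j$ lie in $J$, where $\xi_v^-\ge\tilde\eta$. So Lemma~\ref{lem:pad} applies to $\xi_v^-$, and such a path has negligible probability. We conclude by Lemmas~\ref{lem:shield} and~\ref{lem:sandwich}.
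\end{proof}

\subsection{Concluding Proposition~\ref{prop:gap}}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
Let $\ell$ be a power of two in $[2L+1,8L]$. Since $b(1)=\lambda^4$, applying Propositions~\ref{prop:height} and~\ref{prop:width} alternately $O(\lambda)$ times gives $\Theta(\ell)\le e^{C\lambda^6}$.

Let $\xi$ equal $0$ on $B_L$ and $+1$ elsewhere. Let $\chi\le\xi$ be the channel with plus walls whose free set is $[-L,L]\times[-L-10b,L]$ and whose floor is row $-L-10b$. For $v\in B_L$, let both $\xi_v^\pm$ equal $\xi$ on $Q_v$. Outside $Q_v$, set $\xi_v^+=+1$ and $\xi_v^-=\chi$. Then $\chi\le\xi_v^-\le\xi\le\xi_v^+$, and Lemma~\ref{lem:local} gives $\trel(\xi_v^\pm)\le e^{C\lambda^5}\Theta(\ell)$. By Lemma~\ref{lem:shield},
\[
\pi^{\xi_v^+}(\sigma_v=+)-\pi^{\xi_v^-}(\sigma_v=+)\le\pi^{\xi_v^-}(\cM(v))\le\pi^\chi(\cM(v))\,,
\]
which is negligible by Lemma~\ref{lem:low}. Lemma~\ref{lem:sandwich} now gives $\trel(\xi)\le e^{C\lambda^6}$.
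\end{proof}

\end{document}
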